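# Short loops determine a one-dimensional length space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Constantine and Lafont proved that the full marked length spectrum of a compact one-dimensional geodesic space determines its core up to isometry. We prove that the spectrum truncated at any level above six times the radius already does so, and that the constant six is optimal. We also remove compactness and prove a linear Gromov–Hausdorff stability estimate with universal constants. Finally, a homomorphism from the fundamental group of any length space to that of a complete one-dimensional length space is induced by an $L$-Lipschitz map exactly when it stretches marked lengths by at most $L$.

## 1. Introduction

For a length space $X$, the *marked length spectrum* $\ell_X:\pi_1(X)\to[0,\infty]$ assigns to $g$ the infimum of the lengths of loops freely homotopic to $g$. A map $f:X\to Y$ *induces* a homomorphism $\varphi$ if $\varphi=f_*$ up to a change of base point along a path. The *radius* of $X$ is $\operatorname{rad}X=\inf_x\sup_y d(x,y)$.

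In this paper a *one-dimensional space* is a complete length space of covering dimension one. It need not be locally compact, separable or geodesic, and it need not have a universal cover. As in [CL], $\operatorname{Conv}(X)$ is the union of the nonconstant rectifiable loops that are shortest in their free homotopy classes. The *core* of $X$ is the closure of $\operatorname{Conv}(X)$. If $X$ is not contractible, its core is a deformation retract (Section 3), and we identify their fundamental groups.

### Previous results

* **Rigidity.** Constantine and Lafont [CL] proved the following. If $X_1,X_2$ are compact, non-contractible, one-dimensional geodesic spaces, then every isomorphism $\varphi:\pi_1(X_1)\to\pi_1(X_2)$ with $\ell_2\circ\varphi=\ell_1$ is induced by an isometry $\operatorname{Conv}(X_1)\to\operatorname{Conv}(X_2)$. For spaces with a universal cover this follows from Culler–Morgan [CM]. I know of no stronger rigidity theorem for general one-dimensional spaces.
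* **Partial data.** No fixed finite set of conjugacy classes distinguishes all marked finite metric graphs of a given rank at least three [SV]. Each individual marked graph is distinguished from the others by some finite set depending on it [CFKM]. Cantrell [C] gives a sharp density condition for an infinite set to distinguish all of them.
* **Approximate data.** Butt [B] proves quantitative rigidity for negatively curved manifolds. Cantrell and Reyes [CR] pass from bounds on short classes to bounds on all classes, for actions on hyperbolic spaces. Their error tends to zero as the length cutoff tends to infinity.
* **Lipschitz maps.** For finite graphs, the least Lipschitz constant in a homotopy class equals the supremum of the length ratios (White; see [FM]). Kassel [K], Meinert [M] and Horbez [H] prove versions for various tree actions of finitely generated groups. For one-dimensional Peano continua, Eda [E] shows that every homomorphism is induced by a continuous map, without metric control.

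### New results

In Theorems A and C and Corollary D, $X_1,X_2$ are non-contractible one-dimensional spaces with cores $C_1,C_2$ and spectra $\ell_1,\ell_2$, and $\varphi:\pi_1(X_1)\to\pi_1(X_2)$ is an isomorphism.

**Theorem A.** *Let $R>6\operatorname{rad}C_1$, or let $R=\infty$. Suppose that*
$$\min(\ell_1,R)=\min(\ell_2\circ\varphi,R).$$
*Then $\varphi$ is induced by an isometry $C_1\to C_2$, which carries $\operatorname{Conv}(X_1)$ onto $\operatorname{Conv}(X_2)$. The constant $6$ cannot be replaced by a smaller one, even for finite graphs of rank three.*

The theorem of [CL] is the case of compact spaces and $R=\infty$. We have $\operatorname{rad}C_1\le\operatorname{rad}X_1$, and no bound on the size of $X_2$ is assumed. The cutoff does not depend on the rank, the total length or the shortest loop. To my knowledge it is new even for finite graphs.

**Theorem B.** *Let $X$ be any length space, $Y$ a one-dimensional space, and $0\le L<\infty$. A homomorphism $\varphi:\pi_1(X)\to\pi_1(Y)$ is induced by an $L$-Lipschitz map if and only if $\ell_Y(\varphi g)\le L\,\ell_X(g)$ whenever $\ell_X(g)<\infty$.*

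**Theorem C.** *Suppose both cores have diameter less than $D<\infty$, and let $0\le\varepsilon\le 1/3$. Suppose that whenever one of $\ell_1(g)$, $\ell_2(\varphi g)$ is at most $16D$, the other differs from it by at most $\varepsilon D$. Then $\varphi$ and $\varphi^{-1}$ are induced by $(1+\varepsilon)$-Lipschitz maps between the cores. The map $C_1\to C_2$ can be chosen to have dense image and to change distances by at most $20\varepsilon D$. In particular,*
$$d_{GH}(C_1,C_2)\le 10\,\varepsilon D.$$

Rescaling a space by $1+\varepsilon/16$ shows that the linear rate is optimal.

**Corollary D.** *Suppose no open ball of $X_1$ is simply connected, as for any length metric on the Menger curve or the Sierpiński carpet. If $a\ell_1\le\ell_2\circ\varphi\le b\ell_1$ with $0<a\le b<\infty$, then $\varphi$ is induced by a homeomorphism $f:X_1\to C_2$ with $a\,d(p,q)\le d(fp,fq)\le b\,d(p,q)$.*

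The proofs do not use the results of [CL]. They use the covering $\mathbb R$-tree of Berestovskiĭ and Plaut [BP]. Non-rectifiable loops are handled by applying Eda's theorem to the dyadic arc space, a device of Brazas and Fischer [BF]. Section 4 combines the Helly argument behind Serre's lemma (compare [BrF]) with Kirszbraun-type extension (compare [GK]). The sharp cutoff comes from Proposition 5.1.

## 2. Standard facts

A path is *reduced* if it is constant or if no nondegenerate subpath is a null-homotopic loop. Homotopies of paths fix endpoints, and products of paths are read from left to right. We use three published results.

**(F1)** ([CF]; [CC, Theorem 3.9]; see also [BP, §2].) In a metric space of dimension at most one, every path is homotopic within its own image to a reduced path. The latter is obtained by deleting null-homotopic subloops, so it is no longer than the original. Homotopic reduced paths differ by an increasing reparametrization. In particular, inclusions of subspaces are injective on $\pi_1$.

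**(F2)** ([EK], [CC].) A compact connected metric space $Z$ of dimension at most one is an inverse limit of finite graphs $\Delta_n$, and $\pi_1(Z)\to\varprojlim\pi_1(\Delta_n)$ is injective.

**(F3)** ([E]; see [BF, Theorem 4.14].) Every homomorphism from the fundamental group of a Peano continuum of dimension one to that of a metric space of dimension one is induced by a continuous map.

We also use the elementary geometry of $\mathbb R$-trees [CM, §1]. A concatenation of segments without backtracking is a segment. An isometry $g$ without a fixed point translates a unique line $A_g$, its *axis*, by an amount $\ell(g)>0$, and
$$d(u,gu)=\ell(g)+2d(u,A_g).\tag{1}$$
Two such isometries $g,h$ satisfy the following.

**(T1)** If the axes are disjoint, then $\ell(gh^{\pm1})=\ell(g)+\ell(h)+2d(A_g,A_h)$.

**(T2)** Suppose the axes meet in a set of length $\delta\in[0,\infty]$, and that their orientations agree there if $\delta>0$. Then $\ell(gh)=\ell(g)+\ell(h)$. If $\delta<\min(\ell(g),\ell(h))$, then $\ell(gh^{-1})=\ell(g)+\ell(h)-2\delta$. Otherwise $\ell(gh^{-1})\le|\ell(g)-\ell(h)|$.

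## 3. The tree of paths

For a based length space $X$, let $\Gamma_X\le\pi_1(X)$ be the subgroup of classes of rectifiable based loops.

Let $Y$ be a one-dimensional space, and write $\Gamma=\Gamma_Y$ and $\ell=\ell_Y$. Let $P$ be the set of homotopy classes of all paths starting at the base point, and let $e:P\to Y$ be the endpoint map. The group $\pi_1(Y)$ acts freely on $P$, and its orbits are the fibres of $e$.

For $u,v\in P$, let $\alpha$ be the reduced path in the class $u^{-1}v$. Put
$$d(u,v)=\operatorname{length}(\alpha)\in[0,\infty],\qquad [u,v]=\{u\cdot\alpha|_{[0,t]}:0\le t\le1\}.$$
By (F1), $d$ is an invariant metric that may take the value $\infty$, and $\ell(g)=\inf_{u\in P}d(u,gu)$.

A nonconstant path $\alpha$ is reduced exactly when $t\mapsto u\cdot\alpha|_{[0,t]}$ is injective. The arcs $[u,v]$ have the following properties.

* **(a)** If $w\in[u,v]$, then $[u,w]$ and $[w,v]$ are the two subarcs determined by $w$.
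* **(b)** $[u,v]\cap[u,w]=[u,m]$ for some $m$.
* **(c)** If $u_i\ne u_{i+1}$ and $[u_{i-1},u_i]\cap[u_i,u_{i+1}]=\{u_i\}$ for all relevant $i$, then these arcs concatenate to $[u_0,u_n]$.

Property (a) holds because subpaths of reduced paths are reduced. By (a), the intersection in (b) is an initial piece of both arcs, on which the two reduced paths agree up to an increasing reparametrization. A reparametrization of half-open intervals extends to their closures, so this piece has a last point. Property (c) follows from the injectivity criterion when $n=2$, and in general by induction using (b).

Call the classes of the relation $d<\infty$ *sheets*. By (a)–(c), each sheet is an $\mathbb R$-tree. Any two points of $Y$ are joined by a rectifiable path, so $\pi_1(Y)$ permutes the sheets transitively. The sheet $T=T_Y$ containing the constant path has stabilizer $\Gamma$, and
$$d_Y(eu,ev)=\inf_{g\in\Gamma}d(u,gv)\qquad(u,v\in T).\tag{2}$$
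This $T$ is the covering $\mathbb R$-tree of [BP]. It is complete because $Y$ is [BP, Theorem 1].

**Lemma 3.1.**
1. *An element $g\ne1$ with $\ell(g)<\infty$ preserves exactly one sheet, and $\ell(g)$ is its translation length there. In particular, $g$ is conjugate into $\Gamma$.*
2. *If $g,h\ne1$ and $\ell(g),\ell(h),\ell(gh)<\infty$, then $g$ and $h$ preserve the same sheet.*
3. *Let $\psi:G\to\pi_1(Y)$ be a homomorphism and let $S$ generate $G$. If $\ell(\psi s)$ and $\ell(\psi(st))$ are finite for all $s,t\in S$, then $\psi(G)$ is conjugate into $\Gamma$.*

*Proof.* (1) Some $d(u,gu)$ is finite. So $g$ preserves a sheet and has an axis $A_g$ in it.

Take any $u\in P$ and $a\in A_g$. The set $[a,u]\cap A_g$ is an initial piece of $[a,u]$. It is bounded, since by uniform continuity a path cannot traverse a fixed nonconstant loop infinitely often. By (b) it equals $[a,p]$ for some $p\in A_g$. By (c),
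$$[u,g^{\pm1}u]=[u,p]\cup[p,g^{\pm1}p]\cup[g^{\pm1}p,g^{\pm1}u].$$
Thus $d(u,gu)=d(p,gp)+2d(u,p)$, which proves the assertion. We also obtain
$$u\in[g^{-1}u,gu]\ \Longrightarrow\ u\in A_g.\tag{3}$$

(2) Suppose the sheets differ. Then $k=gh\neq1$. Applying the construction of $p$ twice gives an arc $[p,q]$ that meets $A_g$ only in $p$ and $A_h$ only in $q$. The chain
$$h^{-1}q,\quad q,\quad p,\quad gp,\quad gq=k(h^{-1}q),$$
continued by its translates under powers of $k$, satisfies the hypothesis of (c). By (3), both $p$ and $q$ lie on $A_k$. So $d(p,q)<\infty$, a contradiction.

(3) By part 2, all the elements $\psi(s)$ preserve a common sheet. ∎

**The core.** If $\Gamma=1$, then $Y=T$ is contractible. Suppose $\Gamma\ne1$, and let $M\subset T$ be the union of the axes of elements of $\Gamma$. It is an invariant subtree, since the bridge between disjoint axes $A_g,A_h$ lies in $A_{gh}$. Formula (1) and Lemma 3.1 give $e(M)=\operatorname{Conv}(Y)$. By (2), the preimage of the core in $T$ is $\overline M$.

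Sliding points along geodesics to their nearest points in $\overline M$ is an equivariant homotopy through $1$-Lipschitz maps. By (2) it descends to a deformation retraction of $Y$ onto its core, through $1$-Lipschitz maps. The core is therefore a one-dimensional space with the same fundamental group, the same spectrum and the same set $\operatorname{Conv}$, and with no larger radius. So we may replace a space by its core, and then $T=\overline M$.

**Lemma 3.2.** *If a map $f:X\to Y$ is surjective on $\pi_1$, then $f(X)\supset\operatorname{Conv}(Y)$.*

*Proof.* Base $Y$ at the image of the base point of $X$. Each $g\in\Gamma\setminus\{1\}$ is represented by a loop in $f(X)$. Its reduced form lies in $f(X)$ by (F1), and it covers $e(A_g)$. ∎

**Lemma 3.3.** *If $H\le\Gamma$ is finitely generated, $x\in T$ and $c<\infty$, then $\{h\in H:d(x,hx)\le c\}$ is finite.*

*Proof.* Move the base point to $e(x)$ along $x$. Then $d(x,hx)$ is the length of the reduced loop representing $h$. Let $Z$ be the union of loops representing a finite generating set of $H$. By (F1), $H\le\pi_1(Z)$, and the reduced loops of all elements of $H$ lie in $Z$.

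Let $H_n$ be the image of $H$ in $\pi_1(\Delta_n)$, with $\Delta_n$ as in (F2). The $H_n$ are free groups of bounded rank, and the maps $H_{n+1}\to H_n$ are onto. The ranks are therefore eventually constant. Free groups of finite rank are Hopfian, so the maps are eventually isomorphisms. By (F2), $H$ injects into some $\pi_1(\Delta_n)$.

The constant-speed based loops of length at most $c$ in $Z$ are equicontinuous. By Arzelà–Ascoli, their images in $\Delta_n$ lie in finitely many homotopy classes. ∎

**Lemma 3.4.** *Let $X$ be any length space. Two homomorphisms $\psi_1,\psi_2:\pi_1(X)\to\pi_1(Y)$ that agree on $\Gamma_X$ are equal.*

*Proof.* Let $\mathbb D\subset\mathbb R^2$ be the union of $[0,1]\times\{0\}$ and the upper semicircles over all dyadic intervals $[j2^{-n},(j+1)2^{-n}]\subset[0,1]$. It is a Peano continuum of dimension one. Let $\beta$ be the path along the base, and $\beta_n$ the path along the semicircles of level $n$. The loops $\lambda_n=\beta_n\beta_0^{-1}$ converge uniformly to $\lambda=\beta\beta_0^{-1}$.

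Given a based loop $\gamma$ in $X$, define $\kappa:\mathbb D\to X$ as follows. On the base it is $\gamma$. On the semicircle of level $n$ over $[s,t]$, it is a path from $\gamma(s)$ to $\gamma(t)$ of length at most $d(\gamma(s),\gamma(t))+2^{-n}$. Uniform continuity of $\gamma$ makes $\kappa$ continuous, and each $\kappa\lambda_n$ is rectifiable.

By (F3) there are maps $f_i:\mathbb D\to Y$ and paths $\alpha_i$ such that $\psi_i[\kappa\mu]=[\alpha_i(f_i\mu)\alpha_i^{-1}]$ for every based loop $\mu$ in $\mathbb D$. Put
$$\omega(\mu)=\alpha_1(f_1\mu)\alpha_1^{-1}\,\alpha_2(f_2\mu)^{-1}\alpha_2^{-1}.$$
Let $Z$ be the union of the images of $f_1,f_2,\alpha_1,\alpha_2$. By hypothesis and (F1), each $\omega(\lambda_n)$ is null-homotopic in $Z$. These loops converge uniformly to $\omega(\lambda)$. Hence the image of $\omega(\lambda)$ under any map from $Z$ to a finite graph is null-homotopic. By (F2), $\omega(\lambda)$ is null-homotopic.

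So $\psi_1$ and $\psi_2$ agree on $[\kappa\lambda]=[\gamma][\kappa\beta_0]^{-1}$. Since $[\kappa\beta_0]\in\Gamma_X$, they agree on $[\gamma]$. ∎

## 4. Lipschitz maps: proof of Theorem B

**Lemma 4.1 (Helly property).** *Let $(K_i)$ be a family of nonempty closed subtrees of a complete $\mathbb R$-tree, any two of which meet. If some finite subfamily has bounded intersection, then the family has a common point.*

*Proof.* Every finite subfamily has a common point, by taking medians and using induction. So we may add the bounded intersection $B$ to the family. Fix $o\in B$, and let $p_i$ be the point of $K_i$ nearest to $o$.

If $z\in K_i\cap K_j$, then $p_i,p_j\in[o,z]$, and the one farther from $o$ lies in $K_i\cap K_j$. So all the $p_i$ lie in $B$, on a single geodesic issuing from $o$. Their limit as $d(o,p_i)$ tends to its supremum lies in every $K_i$. ∎

In the next two statements a group $G$ acts on $T=T_Y$ through a homomorphism $\psi:G\to\Gamma_Y$, and $\ell'=\ell_Y\circ\psi$.

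**Lemma 4.2.** *Let $E\subset G$, and let $c:E\to[0,\infty)$ satisfy $\ell'(g)\le c(g)$ and $\ell'(gh)\le c(g)+c(h)$ for all $g,h\in E$. Then the sets*
$$K_g=\{y\in T:d(y,gy)\le c(g)\},\qquad g\in E,$$
*are closed subtrees with a common point.*

*Proof.* If $\psi(g)=1$, then $K_g=T$, and we discard $g$. Otherwise, by (1), $K_g$ is the closed neighbourhood of $A_g$ of radius $(c(g)-\ell'(g))/2$. If $A_g$ and $A_h$ are disjoint, then (T1) gives
$$2d(A_g,A_h)\le(c(g)-\ell'(g))+(c(h)-\ell'(h)).$$
So any two of the sets meet.

If all the axes coincide, we are done. Otherwise take $A_g\ne A_h$. These axes share no ray. If they did, the commutator of $\psi g$ and $\psi h$ would fix a point and so be trivial, and commuting elements have the same axis. Hence $K_g\cap K_h$ is bounded, and Lemma 4.1 applies. ∎

**Proposition 4.3.** *Suppose $G$ acts isometrically on a pseudometric space $W$, and $\ell'(g)\le L\,d(w,gw)$ for all $g\in G$ and $w\in W$. Then there is an equivariant $L$-Lipschitz map $F:W\to T$.*

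*Proof.* By Zorn's lemma, take a maximal equivariant $L$-Lipschitz map $F$ defined on an invariant subset $U\subset W$, possibly empty. Suppose $w\notin U$. The function $c(g)=L\,d(w,gw)$ is subadditive, so Lemma 4.2 applies with $E=G$.

For $u\in U$, let $B_u$ be the closed ball of radius $L\,d(u,w)$ about $Fu$. Any two of these balls meet, because $F$ is $L$-Lipschitz. Each $B_u$ also meets each $K_g$: for $\psi(g)\ne1$ this follows from
$$\ell'(g)+2d(Fu,A_g)=d(Fu,F(gu))\le c(g)+2L\,d(u,w).$$
So some $y$ lies in all the $K_g$ and all the $B_u$, by Lemma 4.1 if $U\ne\emptyset$ and by Lemma 4.2 if $U=\emptyset$.

For all $g,h\in G$ and $u\in U$ we then have
$$d(gy,hy)\le L\,d(gw,hw),\qquad d(gy,Fu)\le L\,d(gw,u).$$
Thus $F(gw)=gy$ is a well-defined equivariant $L$-Lipschitz extension. This contradicts maximality. ∎

*Proof of Theorem B.* Necessity is clear. For sufficiency, conjugate $\varphi$ so that $\varphi(\Gamma_X)\subset\Gamma_Y$, using Lemma 3.1(3).

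Let $W$ be the set of homotopy classes of rectifiable paths in $X$ starting at the base point. Let $d(u,v)$ be the infimum of the lengths of paths in the class $u^{-1}v$. The group $\Gamma_X$ acts isometrically on $W$, and its orbits are the fibres of the endpoint map. The analogue of (2) holds, and $\ell_X(g)\le d(u,gu)$.

Proposition 4.3 gives an equivariant $L$-Lipschitz map $F:W\to T_Y$. By (2) it descends to an $L$-Lipschitz map $f:X\to Y$.

Let $u_0$ be the image under $F$ of the constant path. If $\gamma$ is a rectifiable loop of class $g$, then $t\mapsto F[\gamma|_{[0,t]}]$ is a continuous path from $u_0$ to $\varphi(g)u_0$, and it projects to $f\gamma$. In the tree it is homotopic to the segment with the same endpoints. Hence $\varphi(g)=u_0f_*(g)u_0^{-1}$ for $g\in\Gamma_X$. By Lemma 3.4, this holds on all of $\pi_1(X)$. ∎

## 5. Short loops determine all finite lengths

Let $\Delta$ be a finite connected metric graph with a spanning tree. The edges outside the spanning tree determine a free basis of $H=\pi_1(\Delta)$.

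**Proposition 5.1.** *Suppose $H$ acts isometrically on an $\mathbb R$-tree $T'$, with translation length function $\ell'$. If $\ell'=\ell_\Delta$ on all words of length at most three in this basis and its inverses, then $\ell'=\ell_\Delta$ on $H$.*

*Proof.* Write $\ell=\ell_\Delta$. We may assume that the rank is at least two. A *letter* is a basis element or its inverse.

Cut $\Delta$ at an interior point of each edge outside the spanning tree. This gives a finite tree $K$, which is a fundamental domain in the universal cover. It has distinct leaves $m_s$, indexed by the letters, with $K\cap sK=\{m_s\}$ and $s\,m_{s^{-1}}=m_s$. The axis $A_s$ meets $K$ in the segment $[m_{s^{-1}},m_s]$, of length $\ell(s)$. A cyclically reduced word has length
$$\ell(s_1\cdots s_n)=\sum_{i\bmod n}d(m_{s_i^{-1}},m_{s_{i+1}}).\tag{4}$$
Orient each axis in the direction of translation. Since the points $m_s$ are leaves of $K$, we have:

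> $(*)$ For letters $t\ne s^{-1}$, the segment from $m_{s^{-1}}$ to $m_t$ begins by running forward along $A_s$, and ends by running forward along $A_t$.

*Pairs.* Let $a,b$ be distinct basis elements. The set $A_a\cap A_b$ lies in $K$ and contains none of the leaves $m_s$. So it is empty or has length less than $\min(\ell(a),\ell(b))$.

By (T1) and (T2), the lengths of $a,b,ab,ab^{-1}$ force the axes $A'_a,A'_b\subset T'$ into the same configuration. That is, they are the same positive distance apart, or they have the same overlap with the same relative orientation. So there is an isometric embedding $j_{ab}=j_{ba}$ of the convex hull of $A_a\cup A_b$ into $T'$ that carries each oriented axis onto the corresponding oriented axis. It commutes with $a$ on $A_a$ and with $b$ on $A_b$. We use the same map when $a$ or $b$ is replaced by its inverse.

*Triples.* Let $a,b,c$ be distinct basis elements. We claim that $j_{ab}=j_{ca}$ on $A_a$.

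On $A_a$ these two maps differ by a translation of $A'_a$. After replacing $a$ by $a^{-1}$ if necessary, $j_{ab}$ is ahead of $j_{ca}$ by some amount $\tau_a\ge0$. In the same way, arrange that $j_{bc}$ is ahead of $j_{ab}$ on $A'_b$ by $\tau_b\ge0$, and that $j_{ca}$ is ahead of $j_{bc}$ on $A'_c$ by $\tau_c\ge0$. The three choices of sign are independent.

Join the following points of $T'$ by segments:
$$
\begin{aligned}
j_{ca}(m_a)&\to j_{ab}(m_a)=a\,j_{ab}(m_{a^{-1}})\to a\,j_{ab}(m_b)\\
&\to a\,j_{bc}(m_b)=ab\,j_{bc}(m_{b^{-1}})\to ab\,j_{bc}(m_c)\\
&\to ab\,j_{ca}(m_c)=abc\,j_{ca}(m_{c^{-1}})\to abc\,j_{ca}(m_a).
\end{aligned}
$$
The first, third and fifth steps run forward along $A'_a$, $aA'_b$ and $abA'_c$, for distances $\tau_a,\tau_b,\tau_c$. The other steps are isometric copies of the three segments in (4) for the word $abc$.

By $(*)$, at every junction the path is running forward along one axis. This includes the junction with its translate by $abc$. So the translates of the path form the axis of $abc$, and
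$$\ell'(abc)=\ell(abc)+\tau_a+\tau_b+\tau_c.$$
By hypothesis all three $\tau$'s vanish. This proves the claim.

*All words.* For $s=a^{\pm1}$, the point $m'_s=j_{ab}(m_s)$ is now independent of $b$, and $s\,m'_{s^{-1}}=m'_s$. The segments $[m'_{s^{-1}},m'_t]$ have the same lengths as the segments $[m_{s^{-1}},m_t]$, and they satisfy $(*)$ in $T'$.

For a cyclically reduced word $s_1\cdots s_n$, the segments $s_1\cdots s_i\,[m'_{s_i^{-1}},m'_{s_{i+1}}]$ and their translates under the word therefore join without backtracking. So formula (4) also computes $\ell'$. ∎

**Proposition 5.2.** *Let $X,Y$ be one-dimensional spaces, $\varphi:\pi_1(X)\to\pi_1(Y)$ a homomorphism, and $R>6\operatorname{rad}X$. If $\ell_Y(\varphi g)=\ell_X(g)$ whenever $\ell_X(g)<R$, then the same holds whenever $\ell_X(g)<\infty$.*

*Proof.* Choose $r,\rho$ with $2\operatorname{rad}X<2r<\rho<R/3$. By (2), there is $x\in T_X$ such that every point of $T_X$ is within $r$ of the orbit $\Gamma_Xx$.

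The set $S=\{g\in\Gamma_X:d(x,gx)\le\rho\}$ generates $\Gamma_X$. To see this, divide $[x,gx]$ into pieces of length at most $\rho-2r$, and replace the division points by nearby orbit points. By Lemma 3.1(3) we may assume that $\varphi(\Gamma_X)\subset\Gamma_Y$. Then $\Gamma_X$ acts on $T_Y$ with translation length function $\ell_Y\circ\varphi$.

Every element of finite length is conjugate into $\Gamma_X$. So it suffices to prove equality on each subgroup $H=\langle s_1,\dots,s_n\rangle$ with $s_i\in S$.

The union $T_H$ of the segments $h[x,s_ix]$, for $h\in H$, is an $H$-invariant subtree. By Lemma 3.3, a bounded set meets only finitely many of these segments. Hence $\Delta=T_H/H$ is a finite metric graph with universal cover $T_H$, and $\ell_\Delta=\ell_X|_H$. Every point of $\Delta$ is within $\rho/2$ of the image $\bar x$ of $x$.

Make $\bar x$ a vertex, and choose a spanning tree of shortest paths from $\bar x$. An edge outside this tree, with length $l$ and endpoints $p,q$, gives a basis loop of length
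$$d(\bar x,p)+l+d(q,\bar x).$$
This is twice the greatest distance from $\bar x$ to a point of that edge, so it is at most $\rho$. Words of length at most three in this basis therefore have $\ell_X\le3\rho<R$. Proposition 5.1 applies. ∎

## 6. Proof of Theorem A

In the next two lemmas, $Y$ is a non-contractible one-dimensional space equal to its core, so that $T=\overline M$. A *direction* at $u\in T$ is a component of $T\setminus\{u\}$. A *branch point* is a point with at least three directions.

If $T$ has no branch point, it is a line on which $\Gamma$ acts by translations. The orbits are not dense, by (2). So $\Gamma$ is cyclic and $Y$ is a circle. Commuting elements have the same axis, so $Y$ is a circle exactly when $\Gamma$ is abelian.

**Lemma 6.1.** *Let $u,x\in T$.*
1. *Every direction at $u$ contains a point of $\Gamma x$. If $\operatorname{diam}Y<D$, it contains one within $2D$ of $u$.*
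2. *For distinct directions $v_1,v_2$ at $x$, there is $h\in\Gamma$ with $hx\in v_1$ and $h^{-1}x\in v_2$. If $\operatorname{diam}Y<D$, we can take $d(x,hx)\le4D$.*

*Proof.* (1) A direction is open, so it meets some axis $A_g$. It therefore contains a ray of $A_g$, and so contains $g^nx$ for a suitable $n\in\mathbb Z$. If $\operatorname{diam}Y<D$, take a point of the direction at distance $D$ from $u$. By (2), some point of $\Gamma x$ is at distance less than $D$ from it, and this point lies in the same direction.

(2) Use part 1 to find $g_i$ with $g_ix\in v_i$, and fix the group $H$ that they generate. By Lemma 3.3, we may replace each $g_i$ by an element of $H$ that moves $x$ into $v_i$ by the least possible distance. Then no point of $Hx$ lies in the interior of $[x,g_ix]$, or of $[x,g_i^{-1}x]$.

In particular, $g_1^{-1}x\notin[x,g_2^{-1}x]$. Applying $g_1$ gives $x\notin[g_1x,g_1g_2^{-1}x]$. So $h=g_1g_2^{-1}$ satisfies $hx\in v_1$. By symmetry, $h^{-1}x\in v_2$. The distance bound follows from part 1. ∎

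**Lemma 6.2.** *Suppose $Y$ is not a circle. Let $\Phi:T\to T$ be $\Gamma$-equivariant and $\lambda$-Lipschitz, with $\lambda\ge1$. If $\lambda=1$, then $\Phi$ is the identity. If $\operatorname{diam}Y<D$, then $d(u,\Phi u)\le4(\lambda-1)D$ for all $u\in T$.*

*Proof.* Let $x$ be a branch point with $\Phi x\ne x$. Apply Lemma 6.1(2) to two directions at $x$ that do not contain $\Phi x$. The path through $\Phi x,x,hx,h\Phi x$ does not backtrack. Hence
$$d(x,hx)+2d(x,\Phi x)=d(\Phi x,\Phi hx)\le\lambda\,d(x,hx).$$
So branch points are fixed if $\lambda=1$. If $\operatorname{diam}Y<D$, they move by at most $2(\lambda-1)D$.

Now let $u\in M$. It has at least two directions. By Lemma 6.1(1), there is a branch point $x$ in a direction at $u$ that does not contain $\Phi u$, with $d(u,x)\le2D$ in the bounded case. Then
$$d(\Phi u,u)+d(u,x)=d(\Phi u,x)\le\lambda\,d(u,x)+d(\Phi x,x).$$
This proves both claims on $M$, which is dense in $T$. ∎

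From now on write $T_i=T_{X_i}$ and $\Gamma_i=\Gamma_{X_i}$.

**Lemma 6.3.** *Suppose $X_i=C_i$, and the isomorphism $\varphi$ satisfies $\ell_2\circ\varphi\le b\,\ell_1$ and $\ell_1\le b'\,\ell_2\circ\varphi$, where $0<b,b'<\infty$. After conjugating $\varphi$, the following hold.*

* *$\varphi(\Gamma_1)=\Gamma_2$. In particular, $X_1$ is a circle if and only if $X_2$ is.*
* *There are equivariant maps $F:T_1\to T_2$ and $F':T_2\to T_1$ that are $b$-Lipschitz and $b'$-Lipschitz respectively.*
* *They descend to maps $f,f'$ with the same Lipschitz bounds, which induce $\varphi,\varphi^{-1}$ and have dense images.*

*Proof.* By Lemma 3.1(3), we may assume that $\varphi(\Gamma_1)\subset\Gamma_2$. By the same lemma, $\varphi^{-1}(\Gamma_2)$ preserves a sheet. This group contains $\Gamma_1\neq1$, so the sheet is $T_1$, by Lemma 3.1(1). Thus $\varphi(\Gamma_1)=\Gamma_2$. The rest follows from Proposition 4.3, the proof of Theorem B, and Lemma 3.2. ∎

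*Proof of Theorem A.* Replace each $X_i$ by its core.

Suppose first that $R<\infty$. Proposition 5.2 gives $\ell_2(\varphi g)=\ell_1(g)$ whenever $\ell_1(g)<\infty$. By Theorem B, $\varphi$ is induced by a $1$-Lipschitz map $C_1\to C_2$. Its image is dense by Lemma 3.2, so $\operatorname{rad}C_2\le\operatorname{rad}C_1$. Proposition 5.2 therefore applies to $\varphi^{-1}$ as well. Thus $\ell_2\circ\varphi=\ell_1$ everywhere, and we are in the case $R=\infty$.

In that case apply Lemma 6.3 with $b=b'=1$. If the spaces are circles, they have the same length, and the conclusion is clear. Otherwise $F'F$ and $FF'$ are identity maps, by Lemma 6.2. So $f$ is an isometry inducing $\varphi$. The equivariant isometry $F$ carries axes to axes, so $f$ carries $\operatorname{Conv}(X_1)$ onto $\operatorname{Conv}(X_2)$.

*Sharpness.* Join two vertices $p,q$ by one edge of length $\delta$ and by two edges $a,b$ of length $1$, both oriented from $p$ to $q$. Attach a loop $c$ of length $1$ at the point of the first edge at distance $t\in[0,\delta]$ from $p$. The resulting graph $G_t$ is its own core. Every point lies on a loop of length at most $1+\delta$ through the attaching point, so $\operatorname{rad}G_t\le(1+\delta)/2$.

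Collapsing the edge of length $\delta$ identifies each $\pi_1(G_t)$ with the free group on $a,b,c$. A cyclically reduced word with at least three letters has length at least $3$. Up to conjugation, inversion and squaring, the remaining nontrivial classes have lengths
$$\ell(a)=\ell(b)=1+\delta,\qquad\ell(c)=1,\qquad\ell(ab)=2+2\delta,$$
$$\ell(ab^{-1})=2,\qquad\ell(ac^{\pm1})=\ell(bc^{\pm1})=2+\delta.$$
Hence $\min(\ell,3)$ does not depend on $t$. But $G_0$ has two vertices of valence at least three and $G_{\delta/2}$ has three, so these graphs are not even homeomorphic. For any $k<6$ and sufficiently small $\delta$, we have $3>k\operatorname{rad}G_t$ for all $t$. So the theorem fails with $k$ in place of $6$. ∎

## 7. Stability

*Proof of Theorem C.* Replace each $X_i$ by its core, and write $\ell=\ell_1$ and $\ell'=\ell_2\circ\varphi$. We first prove that
$$\ell'(g)\le(1+\varepsilon)\,\ell(g)\qquad\text{for all }g\in\Gamma_1.\tag{5}$$

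If $X_1$ is a circle, a generator has $\ell<2D$ and so has finite $\ell'$. Some power of it has $\ell\in[D,16D]$, and (5) follows because translation lengths are homogeneous under powers.

Otherwise, fix a branch point $x\in T_1$ and put $|g|=d(x,gx)$. Let $E=\{g\in\Gamma_1:|g|\le8D\}$. Subdividing $[x,gx]$ as in Proposition 5.2 shows that
$$\text{every }g\in\Gamma_1\text{ is a product of at most }|g|/D+1\text{ elements of }E.\tag{6}$$
By Lemma 3.1(3), we may assume that $\Gamma_1$ acts on $T_2$ through $\varphi$.

*Step 1: comparison at short range.* Products of two elements of $E$ have $\ell\le16D$. So Lemma 4.2 applies with $c(g)=|g|+\varepsilon D$. It gives $y\in T_2$ such that $|g|':=d(y,gy)$ satisfies $|g|'\le|g|+\varepsilon D$ on $E$.

Let $g\in E\setminus\{1\}$. If $gx$ and $g^{-1}x$ lie in different directions at $x$, then $|g|=\ell(g)\le|g|'+\varepsilon D$. If they lie in the same direction, apply Lemma 6.1(2) to two other directions. The resulting $h$ has $|h|\le4D$, and the periodic path $x,gx,ghx,ghgx,\dots$ does not backtrack. So
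$$|g|+|h|=\ell(gh)\le\ell'(gh)+\varepsilon D\le|g|'+|h|+2\varepsilon D.$$
In both cases,
$$-2\varepsilon D\le|g|'-|g|\le\varepsilon D\qquad(g\in E).\tag{7}$$

*Step 2: passing to long range.* Let $g\in\Gamma_1\setminus\{1\}$. Take points $p_i$, $i\in\mathbb Z$, in order along the oriented axis $A_g$ at spacing $3D$. Choose $o_i=g_ix$ with $d(o_i,p_i)<D$, and put $o'_i=g_iy$. Define
$$\sigma_i=\tfrac12\big[d(o_{i-1},o_{i+1})+d(o_i,o_{i+2})-d(o_{i-1},o_i)-d(o_{i+1},o_{i+2})\big],$$
and define $\sigma'_i$ in the same way from the points $o'_i$.

The projections $q_i$ of the $o_i$ to $A_g$ satisfy $d(q_i,p_i)<D$, so they occur in order. It follows that $\sigma_i=d(q_i,q_{i+1})>D$. All four distances in the definition of $\sigma_i$ are at most $8D$, so (7) gives $|\sigma'_i-\sigma_i|\le3\varepsilon D$. In particular $\sigma'_i>0$.

Let $\mu_i$ be the median of $o'_{i-1},o'_i,o'_{i+1}$. Both $\mu_i$ and $\mu_{i+1}$ lie on $[o'_i,o'_{i+1}]$, and $\sigma'_i$ is the signed distance from the first to the second along that segment. These numbers are positive. So, seen from $\mu_i$, the points $\mu_{i\pm1}$ lie in the two distinct directions containing $o'_{i\pm1}$. The $\mu_i$ therefore lie in order on a geodesic, and for $n\ge0$,
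$$d(o'_0,o'_n)=\sum_{0\le i<n}\sigma'_i+O(1)\le3nD(1+\varepsilon)+O(1).$$

Given $k\ge1$, choose $n\ge0$ with $|3nD-k\ell(g)|\le3D$. Then $d(g^kx,o_n)$ is bounded independently of $k$. By (6) and (7), so is $d(g^ky,o'_n)$. Hence
$$k\ell'(g)\le d(y,g^ky)\le(1+\varepsilon)k\ell(g)+O(1).$$
Letting $k\to\infty$ proves (5).

*Step 3: the maps.* Elements of finite length are conjugate into $\Gamma_1$, so (5) holds on all of $\pi_1(X_1)$. The hypotheses are symmetric in $X_1$ and $X_2$. So Lemma 6.3 applies with $b=b'=1+\varepsilon$.

If the spaces are circles, take $f$ and $f'$ to be homotheties. These change distances by at most $\varepsilon D$.

Otherwise, apply Lemma 6.2 to $F'F$. Here $\lambda-1=2\varepsilon+\varepsilon^2\le7\varepsilon/3$, so $d(p,f'fp)\le28\varepsilon D/3$ for all $p\in C_1$. Therefore
$$d(fp,fq)\le d(p,q)+\varepsilon D,$$
$$d(p,q)\le(1+\varepsilon)\,d(fp,fq)+\tfrac{56}{3}\varepsilon D\le d(fp,fq)+20\varepsilon D.$$
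The graph of $f$ is a correspondence between $C_1$ and a dense subset of $C_2$, with distortion at most $20\varepsilon D$. Hence $d_{GH}(C_1,C_2)\le10\varepsilon D$. ∎

*Proof of Corollary D.* For each $u\in T_1$ we have $\inf_{g\ne1}d(u,gu)=0$. Otherwise, by (2), a small ball about $u$ would map isometrically onto a ball of $X_1$, and that ball would be contractible. By (1), the axes are dense in $T_1$, so $X_1=C_1$.

Replace $X_2$ by $C_2$ and apply Lemma 6.3 with $b'=1/a$. The map $\Phi=F'F$ is equivariant and $\lambda$-Lipschitz, where $\lambda=b/a$.

Suppose $g\ne1$ and $d(u,gu)\le\eta$. By (1), both $u$ and $\Phi u$ lie within $\lambda\eta/2$ of $A_g$, and hence so does the segment $[u,\Phi u]$. The set $e(A_g)$ has diameter at most $\eta$. So $e([u,\Phi u])$ has diameter at most $(\lambda+1)\eta$. Letting $\eta\to0$ shows that the reduced path in the class $u^{-1}\Phi u$ is constant, so $\Phi u=u$.

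Thus $f'f$ is the identity, which gives $a\,d(p,q)\le d(fp,fq)\le b\,d(p,q)$. The image of $f$ is complete and dense, so it is all of $C_2$. ∎

## References

[B] K. Butt, *Quantitative marked length spectrum rigidity*, Geom. Topol. 29 (2025), 3995–4054.

[BF] J. Brazas and H. Fischer, *Test map characterizations of local properties of fundamental groups*, arXiv:1703.02199.

[BP] V. N. Berestovskiĭ and C. P. Plaut, *Covering $\mathbb R$-trees, $\mathbb R$-free groups, and dendrites*, Adv. Math. 224 (2010); arXiv:0904.3767.

[BrF] E. Breuillard and K. Fujiwara, *On the joint spectral radius for isometries of non-positively curved spaces and uniform growth*, Ann. Inst. Fourier 71 (2021).

[C] S. Cantrell, *Quantitative spectral rigidity for negatively curved manifolds and Outer Space*, arXiv:2611.00285.

[CC] J. W. Cannon and G. R. Conner, *On the fundamental groups of one-dimensional spaces*, Topology Appl. 153 (2006), 2648–2672.

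[CF] M. L. Curtis and M. K. Fort, *The fundamental group of one-dimensional spaces*, Proc. Amer. Math. Soc. 10 (1959), 140–148.

[CFKM] M. Carette, S. Francaviglia, I. Kapovich and A. Martino, *Spectral rigidity of automorphic orbits in free groups*, arXiv:1106.0688.

[CL] D. Constantine and J.-F. Lafont, *Marked length rigidity for one dimensional spaces*, arXiv:1209.3709.

[CM] M. Culler and J. W. Morgan, *Group actions on $\mathbb R$-trees*, Proc. London Math. Soc. 55 (1987), 571–604.

[CR] S. Cantrell and E. Reyes, *Approximate marked length spectrum rigidity in coarse geometry*, arXiv:2410.01965.

[E] K. Eda, *Homotopy types of one-dimensional Peano continua*, Fund. Math. 209 (2010), 27–42.

[EK] K. Eda and K. Kawamura, *The fundamental groups of one-dimensional spaces*, Topology Appl. 87 (1998), 163–172.

[FM] S. Francaviglia and A. Martino, *Metric properties of Outer space*, Publ. Mat. 55 (2011), 433–473.

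[GK] F. Guéritaud and F. Kassel, *Maximally stretched laminations on geometrically finite hyperbolic manifolds*, arXiv:1307.0250.

[H] C. Horbez, *Spectral rigidity for primitive elements of $F_N$*, arXiv:1405.4624.

[K] F. Kassel, *Quotients compacts des groupes ultramétriques de rang un*, arXiv:0904.4657.

[M] S. Meinert, *The Lipschitz metric on deformation spaces of $G$-trees*, arXiv:1312.1829.

[SV] J. Smillie and K. Vogtmann, *Length functions and outer space*, Michigan Math. J. 39 (1992), 485–493.
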